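\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\fv}{\mathfrak v}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\oL}{\mathrm L}
\newcommand{\oZ}{\mathrm Z}
\newcommand{\ZJ}{\mathrm Z_{\mathrm{JS}}}
\newcommand{\ZB}{\mathrm Z_{\mathrm{BF}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jacquet--Shalika integrals and theta lifts]{Local Jacquet--Shalika integrals and theta lifts}
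\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Liu, Sun and Tian on local Jacquet--Shalika integrals, including the functional equation with Artin $\varepsilon$-factors. One application of Fourier inversion expresses the Jacquet--Shalika integral of a theta lift from $\GL_d$ to $\GL_d$ or $\GL_{d+1}$ through Bump--Friedberg integrals on $\GL_d$. The two cases together carry the functional equation from $\GL_d$ to $\GL_{d+1}$. No open orbit integrals are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local integrals of Jacquet and Shalika \cite{JS90} represent the exterior square $L$-factors of general linear groups. Jiang, Liu, Sun and Tian \cite{JLST26} proved that they satisfy a functional equation with the Artin $\varepsilon$-factors. We give a simpler proof of their main theorem, in the same generality.

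\subsection{Representations and local factors}

Throughout, $\bk$ is a local field of characteristic zero, $|\cdot|$ is its normalized absolute value, and $\psi$ is a nontrivial unitary character of $\bk$. We use the following notation for $G_m:=\GL_m(\bk)$.
\begin{itemize}
\item $A_m$ is the diagonal torus, $N_m$ the upper unitriangular subgroup, and $K_m$ the standard maximal compact subgroup. The modular character of $A_mN_m$ is $\delta_m$, and $\psi_m(u):=\psi(\sum_i u_{i,i+1})$ for $u\in N_m$.
\item $P_m$ is the stabilizer of the row vector $e_m:=(0,\dots,0,1)$, and $\fv_m$ is the space of strictly lower triangular $m\times m$ matrices.
\item $w_m$ is the antidiagonal permutation matrix, and $g^*:={}^tg^{-1}$. For a function $W$ on $G_m$, put $(h\cdot W)(g):=W(gh)$ and $\widetilde W(g):=W(w_mg^*)$.
\item A character $\chi$ of $\bk^\times$ is viewed as a character of $G_m$ through the determinant. The real number $\Re(\chi)$ is defined by $|\chi(a)|=|a|^{\Re(\chi)}$.
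\end{itemize}
Spaces of matrices and unipotent groups carry products of the self-dual measure of $\bk$. Haar measures on the groups $G_m$ are fixed once and for all, and those on $K_m$ are normalized so that the Iwasawa integration formulas hold. For a Schwartz function $\Phi$ on a space of matrices or row vectors, put
\[
\CF_\psi\Phi(Y):=\int\Phi(Y')\,\psi(\tr (Y'\,{}^tY))\,dY'.
\]

Let $\overline P$ be the block lower triangular subgroup of $G_m$ of type $(n_1,\dots,n_r)$, and let $\tau=\tau_1\widehat\otimes\cdots\widehat\otimes\tau_r$ be an irreducible tempered representation of its Levi subgroup. For $\lambda\in\BC^r$ consider the normalized smooth induction
\begin{equation}\label{ind}
\pi_\lambda:=\Ind_{\overline P}^{G_m}\bigl(\tau_1|\cdot|^{\lambda_1}\widehat\otimes\cdots\widehat\otimes\,\tau_r|\cdot|^{\lambda_r}\bigr).
\end{equation}
Representations are of Casselman--Wallach type if $\bk$ is archimedean, and have the finest locally convex topology otherwise. Restriction to $K_m$ identifies $\pi_\lambda$ with a space $\pi_\tau$ independent of $\lambda$, and $f_\lambda\in\pi_\lambda$ denotes the vector corresponding to $f\in\pi_\tau$. When $\overline P$ is the Borel subgroup, \eqref{ind} is the principal series $I(\xi)$ attached to a tuple $\xi=(\xi_1,\dots,\xi_m)$ of characters.

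The continuous $\psi_m$-Whittaker functionals on $\pi_\lambda$ form a line. It is spanned by the Jacquet integral, which is holomorphic in $\lambda$ (\cite{CS80}, \cite[Section 15.4]{W92}). We write $W_{f_\lambda}$ for the resulting Whittaker functions and $\CW(\pi_\lambda,\psi_m)$ for the space they form. For $f\in I(\xi)$ with $\Re(\xi_1)<\dots<\Re(\xi_m)$, we have the absolutely convergent integral $W_f(g)=\int_{N_m}f(ug)\overline{\psi_m}(u)\,du$.

Let $\varrho_i$ be the $L$-parameter of $\tau_i$. We denote by $\oL(s,\pi_\lambda,\wedge^2\otimes\eta^{-1})$, $\varepsilon(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)$ and $\gamma(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)$ the Artin factors \cite{T79} of
\[
\wedge^2\bigl(\varrho_1|\cdot|^{\lambda_1}\oplus\dots\oplus\varrho_r|\cdot|^{\lambda_r}\bigr)\otimes\eta^{-1},
\]
where $\eta$ is a fixed character of $\bk^\times$. The $L$-factor of the dual parameter is $\oL(s,\pi_\lambda^\vee,\wedge^2\otimes\eta)$.

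\subsection{Jacquet--Shalika integrals}

Put $n:=\lfloor m/2\rfloor$. For $g\in G_n$, $X\in\bk^{n\times n}$ and $x\in\bk^n$, define elements of $G_m$ by
\[
g^\dag:=\left[\begin{smallmatrix}g&&\\&g&\\&&1\end{smallmatrix}\right],\quad
u_X:=\left[\begin{smallmatrix}1_n&X&\\&1_n&\\&&1\end{smallmatrix}\right],\quad
\bar u_x:=\left[\begin{smallmatrix}1_n&&\\&1_n&\\&x&1\end{smallmatrix}\right],\quad
\sigma':=\left[\begin{smallmatrix}&1_n&\\1_n&&\\&&1\end{smallmatrix}\right],
\]
where the last row and column are deleted if $m$ is even. Let $\sigma$ be the permutation matrix such that $\sigma^{-1}Y$ lists the rows of $Y$ in the order $1,3,\dots,2n-1,2,4,\dots,2n$, followed by $2n+1$ if $m$ is odd.

Let $W$ be a Whittaker function for $\psi_m$ or $\overline{\psi_m}$, let $\phi\in\CS(\bk^n)$, and let $\beta$ be a character of $\bk^\times$. The \emph{Jacquet--Shalika integral} $\ZJ(W,\phi;\beta)$ is
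\[
\begin{cases}
\displaystyle\int_{N_n\backslash G_n}\int_{\fv_n}W(\sigma u_Xg^\dag)\,\phi(e_ng)\,\beta(g)|g|^{1/2}\,dX\,dg,&m=2n,\\[10pt]
\displaystyle\int_{N_n\backslash G_n}\int_{\bk^n}\int_{\fv_n}W(\sigma u_Xg^\dag\bar u_x)\,\phi(x)\,\beta(g)|g|^{-1/2}\,dX\,dx\,dg,&m=2n+1.
\end{cases}
\]
The usual factor $\psi(\mp\tr X)$ is absent because $\fv_n$ has been chosen as a complement to the upper triangular matrices. Put
\[
\beta_s:=\eta^{-1}|\cdot|^{s-1/2},\qquad
\widehat\phi:=\begin{cases}\CF_\psi\phi,&m\text{ even},\\ \CF_{\overline\psi}\phi,&m\text{ odd}.\end{cases}
\]
The integrals written $\ZJ(s,W,\phi,\varphi_m^{-1})$ and $\ZJ(1-s,W,\phi,\varphi_m)$ in \cite{JLST26} are our $\ZJ(W,\phi;\beta_s)$ and $\ZJ(W,\phi;\beta_s^{-1})$.

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 1.1]{JLST26}}]\label{main}
Let $\pi_\lambda$ be as in \eqref{ind}. If $\bk$ is non-archimedean, suppose that the cuspidal support of $\tau$ is given by a character of $(\bk^\times)^m$.
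\begin{enumerate}
\item For $W\in\CW(\pi_\lambda,\psi_m)$ and $\phi\in\CS(\bk^n)$, the integral $\ZJ(W,\phi;\beta_s)$ is absolutely convergent if
\begin{equation}\label{range}
m\le1\quad\text{or}\quad\Re(s)>\Re(\eta)-2\min\nolimits_i\Re(\lambda_i).
\end{equation}
\item There is exactly one continuous function $\oZ^\circ$ on $\BC\times\BC^r\times\pi_\tau\times\CS(\bk^n)$, holomorphic in $(s,\lambda)$ and bilinear in $(f,\phi)$, such that in the range \eqref{range}
\[
\oZ^\circ(s,\lambda,f,\phi)=\frac{\ZJ(W_{f_\lambda},\phi;\beta_s)}{\oL(s,\pi_\lambda,\wedge^2\otimes\eta^{-1})}.
\]
\item For all $\lambda$, $f$ and $\phi$, the left side below extends to an entire function of $s$, and
\begin{equation}\label{FE}
\frac{\ZJ(\sigma'\cdot\widetilde{W_{f_\lambda}},\widehat\phi;\beta_s^{-1})}{\oL(1-s,\pi_\lambda^\vee,\wedge^2\otimes\eta)}
=\eta(-1)^{mn}\,\varepsilon(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)\,\oZ^\circ(s,\lambda,f,\phi).
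\end{equation}
\item If $m\le1$ or $\max_i\Re(\lambda_i)<\min_i\Re(\lambda_i)+1/2$, then the bilinear form $\oZ^\circ(s_0,\lambda,\cdot,\cdot)$ is nonzero for every $s_0\in\BC$.
\end{enumerate}
\end{thm}

\begin{rmk}
Over non-archimedean fields, a functional equation with an unidentified $\varepsilon$-factor was known from \cite{KR12,M14,CM15}. Raghunathan \cite{R26} has identified that factor for all generic representations by a global argument, which takes the archimedean case of Theorem \ref{main} as an input. Jo and Yadav \cite{JY26} also build on the archimedean case, and write the $L$-factor as a finite sum of Jacquet--Shalika integrals.
\end{rmk}

\subsection{Bump--Friedberg integrals and the inductive step}

For $d\ge1$, let $H_d$ be the group of $b\in G_d$ with $b_{ij}=0$ whenever $i-j$ is odd. Write $b_1$ and $b_2$ for the submatrices of $b$ on the odd and the even indices. Let $b_+\in G_{\lceil d/2\rceil}$ be the one that involves the index $d$. A pair $\alpha=(\alpha_1,\alpha_2)$ of characters of $\bk^\times$ gives the character $\alpha(b):=\alpha_1(b_1)\alpha_2(b_2)$. For a Whittaker function $W$ on $G_d$ and $\phi\in\CS(\bk^{\lceil d/2\rceil})$, the \emph{Bump--Friedberg integral} \cite{BF90} is
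\[
\ZB(W,\phi;\alpha):=\int_{(N_d\cap H_d)\backslash H_d}W(b)\,\phi(e_{\lceil d/2\rceil}b_+)\,\alpha(b)|b_+|^{1/2}\,db.
\]

Let $\xi$, $\alpha$ and $\beta$ be unitary. We say that $\ZJ$ has \emph{multiplier} $c$ at $(\xi,\beta)$, or that $\ZB$ has multiplier $c$ at $(\xi,\alpha)$, if respectively
\[
\ZJ(\sigma'\cdot\widetilde W,\widehat\phi;\beta^{-1})=c\,\ZJ(W,\phi;\beta)
\quad\text{or}\quad
\ZB(\widetilde W,\CF_\psi\phi;\alpha^{-1})=c\,\ZB(W,\phi;\alpha)
\]
for all $W$ in the Whittaker model of $I(\xi)$ and all $\phi$. These integrals converge absolutely by Section \ref{sec:conv}.

\begin{thm}\label{step}
Let $\xi=(\xi_1,\dots,\xi_d)$ and $\alpha=(\alpha_1,\alpha_2)$ be unitary, and put $\beta:=\alpha_1\alpha_2$.
\begin{enumerate}
\item If $\ZJ$ has multiplier $c$ at $(\xi,\beta)$, then $\ZB$ has multiplier
\[
c\cdot\alpha_1(-1)^{\lfloor d/2\rfloor}\prod_{i=1}^d\gamma(\tfrac12,\xi_i\alpha_1,\psi)
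\]
at $(\xi,\alpha)$.
\item If $\ZB$ has multiplier $c'$ at $(\xi,\alpha)$, then $\ZJ$ has multiplier $c'\cdot\alpha_2(-1)^{\lfloor d/2\rfloor}$ at $((\alpha_2^{-1},\xi_1,\dots,\xi_d),\beta)$.
\end{enumerate}
\end{thm}

Both parts, in both parities, come from a single formula (Proposition \ref{transfer}). By induction they give \eqref{FE} for unitary principal series on the critical line, and analytic continuation then gives the general case.

\begin{rmk}
The proof in \cite{JLST26} follows the method of \cite{LLSS23}. It introduces integrals over an open orbit of the Shalika subgroup, proves their convergence and functional equation, and computes their ratio to $\ZJ$ by induction. The last two steps each need separate matrix computations for even and odd $m$. Theorem \ref{step} replaces all of this. We do not obtain that ratio, the modifying factor, which is a separate result of \cite{JLST26}.

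Jin, Liu and Sun \cite{JLS26} have proved the functional equation of $\ZB$ by the open orbit method. We do not use their result. For unitary principal series it follows from Theorem \ref{step} (1) and Lemma \ref{unitary}.
\end{rmk}

\begin{rmk}
Several ideas below come from earlier work. Friedberg and Jacquet \cite{FJ93} related Shalika periods to linear periods through the integrals of Godement and Jacquet \cite{GJ72}. Gan \cite{G19} obtained such a relation from the theta correspondence for $(\GL_{2n},\GL_{2n})$; see \cite{Ge25} for archimedean fields. Proposition \ref{transfer} is a version of this for zeta integrals. What we add is that the lifts to $G_d$ and to $G_{d+1}$ lead to the same integral $\ZB$, with the two factors of $H_d$ exchanged, and that this closes an induction.

Lemma \ref{lift} is a form of results in \cite{GJ72} and \cite[Section 7]{J09}; see also \cite{CC26}. The convergence proof uses the inequalities of \cite[Section 5]{JS90}. The arguments for non-vanishing, for continuation and for the reduction to principal series are adapted from \cite{BP21,JLST26}. We include proofs of all these steps.
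\end{rmk}

\section{Some properties of the zeta integrals}

\subsection{Preliminaries on Whittaker functions}

For a matrix $Y$ let $\|Y\|$ be the largest absolute value of an entry, and for invertible $h$ put $\langle h\rangle:=1+\|h\|+\|h^{-1}\|$. Put $z(\lambda):=\sum_in_i\Re(\lambda_i)$. We quote the following general bound.

\begin{prp}[\cite{BP21}]\label{bound}
Let $\Omega\subset\BC^r$ be compact, and let $c\in\BR$ satisfy $c<\min_i\Re(\lambda_i)$ on $\Omega$. For each $R>0$ there is a continuous seminorm $p$ on $\pi_\tau$ such that
\begin{equation}\label{est}
|W_{f_\lambda}(utk)|\le p(f)\,\delta_m(t)^{1/2}\,|t|^c\,|t_m|^{z(\lambda)-mc}\prod_{i<m}(1+|t_i/t_{i+1}|)^{-R}
\end{equation}
for all $\lambda\in\Omega$, $f\in\pi_\tau$, $u\in N_m$, $t=\operatorname{diag}(t_1,\dots,t_m)\in A_m$ and $k\in K_m$.
\end{prp}

After a twist by a power of $|\det|$, this is \cite[Lemma 2.5.1, Proposition 2.6.1 and Corollary 2.7.1]{BP21} for the exponent $(c,\dots,c,(1-m)c)$. The uniformity of $p$ comes from the Banach--Steinhaus theorem. For the convention on the ordering of exponents, see the footnote in \cite[Section 2.1]{JLST26}.

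We add two remarks. First, right translation by $h$ changes each $|t_i|^{\pm1}$ by a factor bounded by a power of $\langle h\rangle$. Therefore
\begin{equation}\label{transl}
h\cdot W_{f_\lambda}\text{ satisfies \eqref{est} with }\langle h\rangle^Mp(f)\text{ in place of }p(f),
\end{equation}
where $M$ depends only on $m$, $\Omega$, $c$ and $R$.

Second, $f\mapsto\widetilde f$ carries $\pi_\lambda$ to a representation of the form \eqref{ind} with parameter $(-\lambda_r,\dots,-\lambda_1)$, compatibly with restriction to $K_m$. The $\overline{\psi_m}$-Whittaker function of $\widetilde f$ is $\widetilde{W_f}$. So the results of this section also apply to the dual integrals.

\subsection{Convergence and continuity}\label{sec:conv}

Characters vary holomorphically through their twists by powers of $|\cdot|$.

\begin{prp}\label{convJS}
Let $m\ge2$. In the region
\begin{equation}\label{range2}
\Re(\beta)+\tfrac12+2\min\nolimits_i\Re(\lambda_i)>0,
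\end{equation}
the integral $\ZJ(W_{f_\lambda},\phi;\beta)$ converges absolutely and is holomorphic in $(\beta,\lambda)$. For $(\Re(\beta),\lambda)$ in a compact subset of this region, it is bounded by $p(f)q(\phi)$ for some continuous seminorms $p$ and $q$.
\end{prp}

\begin{proof}
We work locally in $(\Re(\beta),\lambda)$ and choose $c$ in \eqref{est} with $\Re(\beta)+\frac12+2c>0$. Put $l:=\lfloor(m-1)/2\rfloor$, embed $G_l$ in the upper left corner of $G_n$, and set
\[
\ell(W):=\int_{N_l\backslash G_l}\int_{\fv_n}W(\sigma u_Xg^\dag)\,\beta(g)|g|^{-1/2}\,dX\,dg.
\]
If $\zeta_\lambda$ denotes the central character of $\pi_\lambda$, then $\ZJ(W,\phi;\beta)$ equals
\begin{equation}\label{mirab}
\begin{cases}
\displaystyle\int_{K_n}\int_{\bk^\times}\ell(k^\dag\cdot W)\,\beta(k)\,(\zeta_\lambda\beta^n)(y)\,|y|^{n/2}\,\phi(ye_nk)\,d^\times y\,dk,&m=2n,\\[10pt]
\displaystyle\int_{\bk^n}\ell(\bar u_x\cdot W)\,\phi(x)\,dx,&m=2n+1.
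\end{cases}
\end{equation}
The exponent of $|y|$ is at least $n(\Re(\beta)+\frac12+2c)>0$. By \eqref{transl}, it therefore suffices to show that for large $R$ the bound \eqref{est} gives an integrable majorant for $\ell(W)$.

For $X\in\fv_n$, the matrix $v_X:=\sigma u_X\sigma^{-1}$ is lower unitriangular, with $X_{ij}$ in position $(2i-1,2j)$. Write $v_X=utk$. Then $|t|=|t_m|=1$, and $|t_j|$ is the distance from row $j$ to the span of the later rows. The even rows and the odd columns of $v_X$ are standard unit vectors. Hence $|t_j|\le1$ for even $j$, and $|t_j|\ge1$ for odd $j$.

Put $T:=\prod_{j\text{ odd}}|t_j|$, so that $T^{-1}\le|t_j|\le T$ for all $j$. The entry $X_{ij}$ is a maximal minor of the rows $2i-1,\dots,m$ of $v_X$. Hence $|X_{ij}|\le|t_{2i-1}\cdots t_m|\le T$, and $T\ge\max(1,\|X\|)$.

For $a\in A_l$ put $\tilde a:=\sigma a^\dag\sigma^{-1}=\operatorname{diag}(a_1,a_1,a_2,a_2,\dots)$. Its last entry is $1$, and $\delta_m(\tilde a)^{1/2}=\delta_l(a)\delta_n(a)|a|$. Let $y_1,\dots,y_{m-1}$ be the ratios of consecutive entries of $\tilde at$. Then
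\[
\prod_j(1+|y_j|)\ge\prod_{i\le n}|t_{2i-1}/t_{2i}|\ge T,\qquad
\prod_j(1+|y_j|)\ge1+|a_it_{2i-1}|\ge1+|a_i|\quad(i\le l).
\]
In $\ell(W)$ write $g=ak$ and replace $X$ by $aXa^{-1}$. The measure acquires the factor $\delta_l(a)^{-1}\delta_n(a)^{-1}$, and $W$ is evaluated on $\tilde av_XK_m$. Given $R'$, the bound \eqref{est} with $R$ large now majorizes the integrand by
\[
p(f)\,\max(1,\|X\|)^{-R'}\prod_{i\le l}|a_i|^{\Re(\beta)+1/2+2c}(1+|a_i|)^{-R'}.
\]
This is integrable for large $R'$, locally uniformly in $\Re(\beta)$.
\end{proof}

\begin{lem}\label{convBF}
Let $\xi$ be unitary and $W\in\CW(I(\xi),\psi_d)$. Suppose that $\Re(\alpha_1)>-\frac12$ and $\Re(\alpha_1\alpha_2)>-\frac12$. Then the integral $\ZB(h\cdot W,\phi;\alpha)$, taken with absolute values, is at most
\[
C\langle h\rangle^M\sup_v\,(1+\|v\|)^M|\phi(v)|.
\]
The constants $C$ and $M$ are independent of $h\in G_d$ and $\phi$, and are locally uniform in $\alpha$.
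\end{lem}

\begin{proof}
Use the Iwasawa decomposition of $H_d$, and apply \eqref{transl} with $c<0$ close to $0$. If $\delta_H$ is the modular character of $A_d(N_d\cap H_d)$, then
\[
\delta_d(t)^{1/2}\,\delta_H(t)^{-1}\,|t_+|^{1/2}=\prod_{i\text{ odd}}|t_i|^{1/2}.
\]
In the coordinates $y_j=t_j/t_{j+1}$ $(j<d)$ and $y_d=t_d$, the decay at infinity comes from $W$ and from $\phi$ respectively. Up to a multiple of $c$, the exponent of $|y_j|$ is
$\lceil j/2\rceil(\Re(\alpha_1)+\frac12)+\lfloor j/2\rfloor\Re(\alpha_2)$, which is positive.
\end{proof}

\subsection{A non-vanishing result}

We use the following theorem on the Kirillov model (\cite{GK75}, \cite[Proposition 5]{J10}, \cite{K15}). If $\pi$ is irreducible and generic, then every function in $C_c^\infty(N_m\backslash P_m,\psi_m)$ is the restriction of an element of $\CW(\pi,\psi_m)$.

\begin{prp}\label{nonv}
Let $m\ge2$. If $\pi_\lambda$ is irreducible and \eqref{range2} holds, then $\ZJ(\cdot,\cdot\,;\beta)$ is nonzero on $\CW(\pi_\lambda,\psi_m)\times\CS(\bk^n)$.
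\end{prp}

\begin{proof}
Formula \eqref{mirab} is the integral of $\phi$ against a continuous function on $\bk^n\setminus\{0\}$ or on $\bk^n$. The value of that function at $e_n$, respectively at $0$, is a positive multiple of $\ell(W)$. So it is enough to show that $\ell\ne0$.

The functional $\ell$ integrates $W|_{P_m}$ against a nowhere vanishing density on the orbit of $N_m\sigma\in N_m\backslash P_m$ under the group $\{u_Xg^\dag:X\in\bk^{n\times n},\,g\in G_l\}$. By the theorem just quoted, every test function occurs as $W|_{P_m}$, and so is absolutely integrable against this density. The density is thus a nonzero Radon measure on $N_m\backslash P_m$, with values in a line bundle. Such a measure does not annihilate all test functions.
\end{proof}

\section{Proof of Theorem \ref{step}}

In this section $d\ge1$, $m\in\{d,d+1\}$ and $n=\lfloor m/2\rfloor$. We fix a unitary $\xi=(\xi_1,\dots,\xi_d)$, and $W=W_f$ with $f\in I(\xi)$.

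\subsection{Theta lifts and Godement sections}

The group $G_m\times G_d$ acts on $\CS(\bk^{m\times d})$ by
\[
(\omega(g,h)\Phi)(Y):=|g|^{-d/2}|h|^{m/2}\,\Phi(g^{-1}Yh),
\]
and $\CF_\psi\circ\omega(g,h)=\omega(g^*,h^*)\circ\CF_\psi$. Let $\iota\in\bk^{m\times d}$ consist of the last $d$ columns of $1_m$, and put
\[
\Theta_\psi(\Phi):=\int_{N_m}\Phi(u\iota)\,\psi_m(u)\,du.
\]
This distribution transforms under $N_m\times N_d$ by $\psi_m\otimes\overline{\psi_d}$. For a character $\chi$ of $\bk^\times$, the \emph{theta lift} of $W$ is the function
\begin{equation}\label{theta}
\theta_\psi(\Phi,W,\chi)(g):=\chi(g)\int_{N_d\backslash G_d}W(h)\,\Theta_\psi(\omega(g,h)\Phi)\,\chi(h)^{-1}\,dh,\qquad g\in G_m.
\end{equation}
Put
\[
(\Pi,\kappa):=\begin{cases}
\bigl(I(\xi),\ \prod_i\gamma(\frac12,\xi_i\chi^{-1},\psi)\bigr),&m=d,\\[3pt]
\bigl(I(\chi,\xi_1,\dots,\xi_d),\ \chi(-1)^d\bigr),&m=d+1.
\end{cases}
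\]

\begin{lem}\label{lift}
\begin{enumerate}
\item For $\Re(\chi)<\frac12$, the integral \eqref{theta} converges absolutely. It equals $W_F$ for some $F\in\Pi$ such that $F|_{K_m}$ is holomorphic in $\chi$.
\item Let $\chi$ be unitary. Then the vectors $F$ span a dense subspace of $\Pi$, and $\theta:=\theta_\psi(\Phi,W,\chi)$ satisfies
\[
\theta_{\overline\psi}(\CF_\psi\Phi,\widetilde W,\chi^{-1})=\kappa\,\widetilde\theta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We let $\xi$ vary as well, with $f|_{K_d}$ fixed, in the convex region
\begin{equation}\label{reg}
\Re(\chi)<\tfrac12+\min\nolimits_i\Re(\xi_i).
\end{equation}
Define the Godement section
\begin{equation}\label{GS}
F(g):=\chi(g)\int_{G_d}(\omega(g,h)\Phi)(\iota)\,f(h)\,\chi(h)^{-1}\,dh.
\end{equation}
Write $h=(a+X)k$ with $a\in A_d$, $X\in\fv_d$ and $k\in K_d$. Then
\begin{equation}\label{Tate}
F(1)=\int_{K_d}f(k)\chi(k)^{-1}\int_{A_d}\Phi_k(a)\prod_i(\xi_i\chi^{-1})(a_i)\,|a_i|^{(m-d+1)/2}\,da\,dk,
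\end{equation}
where $\Phi_k(a):=\int_{\fv_d}\Phi(\iota(a+X)k)\,dX$ is a Schwartz function of $a\in\bk^d$. The inner integral is a Tate integral that converges on \eqref{reg}. We obtain $F(g)$ on replacing $\Phi$ by $\chi(g)\omega(g,1)\Phi$. So $F$ is smooth, and $F|_{K_m}$ is holomorphic in $(\chi,\xi)$. A left translation of $h$ in \eqref{GS} shows that $F\in\Pi$.

Suppose that $\Re(\chi)<\Re(\xi_1)<\dots<\Re(\xi_d)$. Then the Jacquet integral converges, also for the function obtained by taking absolute values inside \eqref{GS}. Fubini's theorem gives
\[
W_F(g)=\chi(g)\int_{G_d}\Theta_\psi(\omega(g,h)\Phi)\,f(h)\,\chi(h)^{-1}\,dh=\theta_\psi(\Phi,W_f,\chi)(g).
\]
To extend this identity to \eqref{reg}, we need \eqref{theta} to converge locally uniformly there. Rescaling the columns of $u\iota$ gives
\[
\Theta_\psi(\omega(1,tk)\Phi)=\delta_d(t)^{1/2}\,|t|^{(1+d-m)/2}\,\Phi^\flat_k(t_1,\dots,t_d,t_1^{-1},\dots,t_d^{-1}),
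\]
where $\Phi_k^\flat$ runs over a bounded set of Schwartz functions as $k$ runs over $K_d$. The variable $t_j^{-1}$ comes from the entry of column $j$ that carries $\psi$, so $t_1^{-1}$ is absent when $m=d$. Convergence is therefore in question only for $m=d$ and $t_1\to0$. By \eqref{est} it holds if $c+\frac12-\Re(\chi)>0$, and \eqref{reg} allows such a choice of $c$.

(2) The span of the $F$ is stable under $G_m$. It is nonzero, since $h\mapsto\Phi(\iota h)$ can be any test function on $G_d$. Unitary principal series of $G_m$ are irreducible, so the span is dense.

Let $m=d+1$. In the entry $(i,j)$, the distribution $\Theta_\psi$ is $dy$, $\psi(y)dy$, the Dirac mass at $1$ or the Dirac mass at $0$, according as $i<j$, $i=j$, $i=j+1$ or $i>j+1$. For $\Theta_{\overline\psi}\circ\CF_\psi$ this list is reversed. Hence $\Theta_{\overline\psi}\circ\CF_\psi=\Theta_\psi\circ\omega(w_m,w_d)$. The substitution $h\mapsto w_dh^*$ in \eqref{theta} gives the identity, with $\kappa=\chi(w_m)\chi(w_d)=\chi(-1)^d$.

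Let $m=d$, and form $F'$ from $(\CF_\psi\Phi,\widetilde f,\chi^{-1})$ as in \eqref{GS}. We need $F'=\kappa\widetilde F$. By equivariance it suffices to compare $F(1)$ with
\[
F'(w_d)=\int_{G_d}\CF_\psi\Phi(h)\,f(h^*)\,\chi(h)|h|^{d/2}\,dh.
\]
Write $h=(a+{}^tX)k^*$, and note that $\int_{\fv_d}\CF_\psi\Phi((a+{}^tX)k^*)\,dX=\CF_\psi(\Phi_k)(a)$. We get \eqref{Tate} with $\CF_\psi(\Phi_k)$ and $\xi_i^{-1}\chi$ in place of $\Phi_k$ and $\xi_i\chi^{-1}$. Tate's local functional equation \cite{T50} gives $F'(w_d)=\kappa F(1)$.
\end{proof}

\subsection{A partial Fourier transform}

Give the coordinates of $\bk^d$ the \emph{labels} $m-d+1,\dots,m$, and accordingly embed $N_d$ in the lower right corner of $N_m$. Let $E\in\bk^{n\times d}$ and $O\in\bk^{(d-n)\times d}$ have as rows the unit vectors with even and with odd labels. Write $H_d=G^{\ev}\times G^{\od}$, where the factors act on the even and the odd labels. We identify $G^\ev$ with $G_n$ and put $N^\od:=N_d\cap G^\od$. Passing from $m=d$ to $m=d+1$ exchanges the two factors.

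Write an element of $\bk^{m\times d}$ as a stack $[Y;D;y]$ with $Y,D\in\bk^{n\times d}$ and $y\in\bk^d$. \emph{When $m$ is even, the variable $y$ is to be omitted from all formulas.} Define
\begin{align*}
\Psi(C,D,y)&:=\int_{\bk^{n\times d}}\Phi[Y;D;y]\,\psi(\tr (Y\,{}^tC))\,dY,\\
T_h\Phi(y)&:=|h|^{m/2-n}\,\Psi(Eh^*,Eh,yh),\qquad h\in G_d.
\end{align*}
A linear change of the variable $Y$ gives
\[
T_1(\omega(g^\dag,h)\Phi)(y)=|h|^{m/2-n}\,\Psi({}^tgEh^*,g^{-1}Eh,yh).
\]
In particular $T_h=T_1\circ\omega(1,h)$. Also $T_1(\omega(\bar u_x,1)\Phi)(y)=T_1\Phi(y-xE)$. If $b=(g,a)\in G^\ev\times G^\od$, then $Eb=gE$ and $Eb^*=g^*E$, and hence
\begin{equation}\label{equiv}
T_{bh}(\omega(g^\dag\bar u_x,1)\Phi)(y)=|b|^{m/2-n}\,T_h\Phi(yb-xE).
\end{equation}

The next lemma is the main computation of the paper.

\begin{lem}\label{key}
For $\Phi\in\CS(\bk^{m\times d})$,
\[
\int_{\fv_n}\int_{N_m}\Phi(u_X^{-1}\sigma^{-1}u\iota)\,\psi_m(u)\,du\,dX=\int_{N^\od\backslash N_d}T_u\Phi(e_d)\,\psi_d(u)\,du.
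\]
Both sides converge absolutely. On the left, $X$ and $u$ are polynomial functions of the matrix $u_X^{-1}\sigma^{-1}u\iota$.
\end{lem}

\begin{proof}
Let $N'$ (respectively $N''$) be the subgroup of $N_m$ whose even (respectively odd) rows are those of $1_m$. Then $N_m=N'N''$, with the product measure, and $N''\subset N_d$.

Below, $i$ runs over $1,\dots,n$ and $j$ over the odd labels. Let $\CV$ be the space of matrices $V=(V_{ji})$ with $V_{ji}=0$ for $j>2i$. Its annihilator $\CV^\perp$ under the trace pairing consists of the matrices $P=(P_{ij})$ with $P_{ij}=0$ for $j<2i$. Let $P_0$ have the entry $1$ where $j=2i-1$, and $0$ elsewhere.

On the left write $u=u'u''$. Then
\[
u_X^{-1}\sigma^{-1}u\iota=[PO+QE;E;e_d]\,u'',\qquad\psi_m(u')=\psi(\tr Q).
\]
Here $P$ and the upper triangular part of $Q$ are read from the odd rows of $u'$, and the strictly lower triangular part of $Q$ is $-X$. Thus $(P,Q)$ runs over $(P_0+\CV^\perp)\times\bk^{n\times n}$.

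On the right, $N^\od\backslash N_d$ is represented by the elements $u=(1+{}^tOVE)u''$ with $V\in\CV$ and $u''\in N''$. For these,
\[
Eu=Eu'',\qquad Eu^*=(E-{}^tVO)(u'')^*,\qquad\psi_d(1+{}^tOVE)=\psi(\tr P_0V).
\]
The matrix $Eu''$ contains all the free entries of $u''$. So on each side the variables of integration are polynomials in the argument of the Schwartz function $\Phi$ or $\Psi$. This proves the absolute convergence.

It remains to compare the two sides for fixed $u''$. Replacing $\Phi$ by $\omega(1,u'')\Phi$, we may take $u''=1$. Put
\[
\varphi(P):=\int_{\bk^{n\times n}}\Phi[PO+QE;E;e_d]\,\psi(\tr Q)\,dQ.
\]
Right multiplication by $1+{}^tOVE$ fixes $E$ and $e_d$, and replaces $Q$ by $Q+PV$. The required identity is therefore
\[
\int_{P_0+\CV^\perp}\varphi(P)\,dP=\int_{\CV}\int_{\bk^{n\times(d-n)}}\varphi(P)\,\psi\bigl(\tr((P_0-P)V)\bigr)\,dP\,dV,
\]
which is Fourier inversion.
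\end{proof}

For $\Phi\in\CS(\bk^{m\times d})$, $\phi\in\CS(\bk^n)$ and $h\in G_d$, define $\phi_h\in\CS(\bk^{\lceil d/2\rceil})$ by
\[
\phi_h(v):=\begin{cases}
T_h\Phi\cdot\phi(v),&m\text{ even},\\[3pt]
\displaystyle\int_{\bk^n}T_h\Phi(vO-xE)\,\phi(x)\,dx,&m\text{ odd}.
\end{cases}
\]
Put $\Phi':=\omega(\sigma',1)\CF_\psi\Phi$. Let $\Psi'$, $T'_h$ and $\phi'_h$ be defined in the same way, with $(\overline\psi,\Phi',\widehat\phi)$ in place of $(\psi,\Phi,\phi)$.

\begin{lem}\label{four}
For all $h\in G_d$ we have $\phi'_{h^*}=\CF_\psi(\phi_h)$.
\end{lem}

\begin{proof}
Fourier inversion in the second block gives $\Psi'(C,D,\cdot)=\CF_\psi(\Psi(D,C,\cdot))$. Hence $T'_{h^*}\Phi'=\CF_\psi(T_h\Phi)$. For even $m$ this is an equality of numbers, and the lemma follows. For odd $m$ it gives
\[
\phi'_{h^*}(v)=\iint T_h\Phi(v'O+x'E)\,\psi(v'\,{}^tv)\left(\int\CF_{\overline\psi}\phi(x)\,\psi(-x'\,{}^tx)\,dx\right)dx'\,dv'.
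\]
The inner integral is $\phi(-x')$, as required.
\end{proof}

\subsection{The transfer formula}

Given $\chi$ and $\beta$, let $\alpha$ be the character of $H_d$ that equals $\chi\beta$ on $G^\ev$ and $\chi^{-1}$ on $G^\od$. In the notation of the Introduction,
\begin{equation}\label{alpha}
(\alpha_1,\alpha_2)=\begin{cases}(\chi^{-1},\chi\beta),&m=d,\\(\chi\beta,\chi^{-1}),&m=d+1.\end{cases}
\end{equation}

\begin{prp}\label{transfer}
If $\chi$ and $\beta$ are unitary, then
\begin{equation}\label{tf}
\ZJ(\theta_\psi(\Phi,W,\chi),\phi;\beta)=\chi(\sigma)\int_{G^\od\backslash G_d}\ZB(h\cdot W,\phi_h;\alpha)\,\chi(h)^{-1}\,dh.
\end{equation}
\end{prp}

\begin{proof}
We prove \eqref{tf} in the convex region
\[
\Re(\chi)<\tfrac12,\qquad\Re(\beta)+\tfrac12>\max(0,-2\Re(\chi)).
\]
The left side converges absolutely and is holomorphic there, by Lemma \ref{lift} (1) and Proposition \ref{convJS}. On the right, $\alpha$ satisfies the hypotheses of Lemma \ref{convBF}. The Iwasawa decomposition gives representatives $h=(1+{}^tOVE)gk$ with $V\in\bk^{(d-n)\times n}$, $g\in G^\ev$ and $k\in K_d$, and the measure is $dV\,dg\,dk$ times a power of $|g|$. We have
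\[
Eh=gEk,\qquad Eh^*=(g^*E-{}^tVO)k^*.
\]
So for these $h$, every weighted supremum norm of $T_h\Phi$ decreases faster than any power of $\langle h\rangle$. By Lemma \ref{convBF}, the right side of \eqref{tf} converges absolutely as a multiple integral, including the integral over $x$, and it is holomorphic.

We may therefore assume that $\Re(\chi)$ is very negative. Write $\theta:=\theta_\psi(\Phi,W,\chi)$. We claim that in $\int_{\fv_n}\theta(\sigma u_X)\,dX$ the integration over $X$ can be moved inside \eqref{theta}. Put $Y:=u_X^{-1}\sigma^{-1}u\iota$. By Lemma \ref{key}, $(1+\|Y\|)^{-M}$ is integrable in $(X,u)$ for some $M$. The last row of $Y$ is $e_d$, so for every $R$,
\[
|\Phi(Ytk)|\le C_R\,(1+|t_d|)^{-R}\langle t\rangle^M(1+\|Y\|)^{-M},\qquad t\in A_d,\ k\in K_d.
\]
Use \eqref{est} and the coordinates $y_j$ from the proof of Lemma \ref{convBF}. The integral of the absolute value over $(X,u,h)$ is at most a constant times
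\[
\prod_{j=1}^d\int_{\bk^\times}|y_j|^{-j\Re(\chi)}\max(|y_j|,|y_j|^{-1})^{M'}(1+|y_j|)^{-R}\,d^\times y_j,
\]
where $M'$ does not depend on $R$, $\chi$ or $\Phi$. This is finite for $\Re(\chi)<-M'$ and large $R$, which proves the claim.

Apply the claim and Lemma \ref{key} to the translates of $\Phi$. We get
\[
\int_{\fv_n}\theta(\sigma u_Xg^\dag\bar u_x)\,dX
=\chi(\sigma)\chi(g)^2\int_{N^\od\backslash G_d}W(h)\,T_h(\omega(g^\dag\bar u_x,1)\Phi)(e_d)\,\chi(h)^{-1}\,dh.
\]
Replace $h$ by $bh$, where $b=(g,a)$, $a\in N^\od\backslash G^\od$ and $h\in G^\od\backslash G_d$. By \eqref{equiv}, the right side becomes
\[
\chi(\sigma)\iint W(bh)\,T_h\Phi(e_db-xE)\,\chi(g)\chi(a)^{-1}|b|^{m/2-n}\,\chi(h)^{-1}\,da\,dh.
\]
If $m$ is even, then $b_+=g$, and we integrate against $\phi(e_ng)\beta(g)|g|^{1/2}\,dg$. If $m$ is odd, then $b_+=a$ and $e_db=e_{d-n}aO$, and we integrate against $\phi(x)\beta(g)|g|^{-1/2}\,dx\,dg$. In both cases the result is \eqref{tf}. The rearrangements made after Lemma \ref{key} was applied are justified by the absolute convergence of the right side of \eqref{tf}.
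\end{proof}

\subsection{End of the proof}

Let $\chi$ and $\beta$ be unitary, and put $\theta:=\theta_\psi(\Phi,W,\chi)$ and $\kappa':=\chi(-1)^n\kappa$. Since $\det\sigma'=(-1)^n$, Lemma \ref{lift} (2) gives
\[
\theta_{\overline\psi}(\Phi',\widetilde W,\chi^{-1})=\kappa'\,\sigma'\cdot\widetilde\theta.
\]
Apply Proposition \ref{transfer} to $(\overline\psi,\Phi',\widetilde W,\widehat\phi,\chi^{-1},\beta^{-1})$, and substitute $h\mapsto h^*$. By Lemma \ref{four} and the relation $h^*\cdot\widetilde W=\widetilde{h\cdot W}$,
\[
\kappa'\,\ZJ(\sigma'\cdot\widetilde\theta,\widehat\phi;\beta^{-1})=\chi(\sigma)\int_{G^\od\backslash G_d}\ZB(\widetilde{h\cdot W},\CF_\psi(\phi_h);\alpha^{-1})\,\chi(h)^{-1}\,dh.
\]
Let $c\in\BC$, and subtract $\kappa'c$ times \eqref{tf}. This gives
\begin{equation}\label{diff}
\kappa'\bigl(\ZJ(\sigma'\cdot\widetilde\theta,\widehat\phi;\beta^{-1})-c\,\ZJ(\theta,\phi;\beta)\bigr)
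=\chi(\sigma)\int_{G^\od\backslash G_d}\Delta(h\cdot W,\phi_h)\,\chi(h)^{-1}\,dh,
\end{equation}
where
\[
\Delta(W,\varphi):=\ZB(\widetilde W,\CF_\psi\varphi;\alpha^{-1})-\kappa'c\,\ZB(W,\varphi;\alpha).
\]

For part (2) of Theorem \ref{step}, take $m=d+1$ and $\chi=\alpha_2^{-1}$, in accordance with \eqref{alpha}. Then $\kappa'=\alpha_2(-1)^{\lfloor d/2\rfloor}$, and $\Delta=0$ for $c=\kappa'c'$. By \eqref{diff}, the functional equation with multiplier $c$ holds for all theta lifts. It extends to all of $\Pi$ by Lemma \ref{lift} (2) and the continuity in Proposition \ref{convJS}.

For part (1), take $m=d$ and $\chi=\alpha_1^{-1}$. Then $\kappa'c$ is the asserted multiplier, so we must show that $\Delta=0$. By hypothesis the left side of \eqref{diff} vanishes. The map $h\mapsto(Eh^*,Eh)$ identifies $G^\od\backslash G_d$ with the closed submanifold $\{(C,D):D\,{}^tC=1_n\}$. Since $\Psi$ is an arbitrary Schwartz function, we may take $\Psi=\Psi_1(C,D)\Psi_2(y)$. Then $\phi_h=\Psi_1(Eh^*,Eh)\,\varphi_h$, where $\varphi_h$ is independent of $\Psi_1$ and continuous in $h$.

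The function $h\mapsto\Delta(h\cdot W,\varphi_h)\chi(h)^{-1}$ is continuous, by the majorization in Lemma \ref{convBF}. By \eqref{diff} it is orthogonal to every test function on $G^\od\backslash G_d$, so it vanishes. In particular $\Delta(W,\varphi_1)=0$. Now $\varphi_1=\phi$ for even $m$, and $\varphi_1(v)=\int\Psi_2(vO-xE)\phi(x)\,dx$ for odd $m$. In either case $\varphi_1$ can be any Schwartz function. Hence $\Delta=0$, and Theorem \ref{step} is proved. \qed

\section{Proof of Theorem \ref{main}}

For $m\le1$ we have $\ZJ(W,\phi;\beta)=W(1)\phi$ and all the local factors equal $1$, so the theorem is clear. For $m\ge2$, part (1) is contained in Proposition \ref{convJS}. After a shift of $s$, we may assume that $\eta$ is unitary.

\begin{lem}\label{unitary}
Let $m\ge1$, and let $\xi=(\xi_1,\dots,\xi_m)$ and $\beta$ be unitary. Then $\ZJ$ has multiplier $\beta(-1)^{mn}\prod_{i<j}\gamma(\frac12,\xi_i\xi_j\beta,\psi)$ at $(\xi,\beta)$.
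\end{lem}

\begin{proof}
This is clear for $m=1$. For $m=d+1$, apply both parts of Theorem \ref{step} to $(\xi_2,\dots,\xi_m)$ and $\alpha=(\xi_1\beta,\xi_1^{-1})$. In passing from $(\xi_2,\dots,\xi_m)$ to $\xi$, the multiplier gains the factor
\[
\beta(-1)^{\lfloor d/2\rfloor}\prod_{j>1}\gamma(\tfrac12,\xi_1\xi_j\beta,\psi).
\]
The signs match, because $d\lfloor d/2\rfloor+\lfloor d/2\rfloor\equiv(d+1)\lfloor(d+1)/2\rfloor\pmod2$.
\end{proof}

From now on $m\ge2$. The next proof is the contour argument of \cite[Section 2.8]{BP21}.

\begin{lem}\label{cont}
Suppose that for $\lambda\in(\mathrm i\BR)^r$ and $\Re(s)=\frac12$, the identity
\begin{equation}\label{gFE}
\ZJ(\sigma'\cdot\widetilde W,\widehat\phi;\beta_s^{-1})=\eta(-1)^{mn}\,\gamma(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)\,\ZJ(W,\phi;\beta_s)
\end{equation}
holds for all $W\in\CW(\pi_\lambda,\psi_m)$ and all $\phi$. Then parts {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold for $\tau$.
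\end{lem}

\begin{proof}
Fix $f$ and $\phi$. Let $\oZ_+(s,\lambda)$ be the quotient in part (2). Let $\oZ_-(s,\lambda)$ be the left side of \eqref{FE} divided by $\eta(-1)^{mn}\varepsilon(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)$. By Proposition \ref{convJS}, these functions are holomorphic on the convex sets
\[
\Re(s)>-2\min\nolimits_i\Re(\lambda_i)\qquad\text{and}\qquad\Re(s)<1-2\max\nolimits_i\Re(\lambda_i)
\]
respectively. By the same proposition and Stirling's formula, they are bounded by $p(f)q(\phi)e^{C|\Im(s)|}$, locally uniformly in $(\Re(s),\lambda)$. For imaginary $\lambda$ they agree on $\Re(s)=\frac12$, so they glue to an entire function of $s$.

For $D>1$, define on the set $\Omega_D:=\{|\Re(s)|<D,\ \max_i|\Re(\lambda_i)|<D/2\}$ the function
\[
\oZ^\circ:=\frac1{2\pi\mathrm i}\int_{\Re(z)=D}\oZ_+(z,\lambda)\frac{e^{(z-s)^2}}{z-s}\,dz
-\frac1{2\pi\mathrm i}\int_{\Re(z)=-D}\oZ_-(z,\lambda)\frac{e^{(z-s)^2}}{z-s}\,dz,
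\]
with both lines oriented upwards. It is holomorphic in $(s,\lambda)$, bilinear in $(f,\phi)$, and locally uniformly bounded by a product of continuous seminorms of $f$ and $\phi$. So it is jointly continuous.

For imaginary $\lambda$, Cauchy's formula shows that $\oZ^\circ$ is the glued function. Since $(\mathrm i\BR)^r$ is a set of uniqueness for holomorphic functions, $\oZ^\circ$ does not depend on $D$. For the same reason it agrees with $\oZ_\pm$ on the convex part of $\Omega_D$ where $\oZ_\pm$ is defined. This proves (3) and the existence in (2). The uniqueness follows from the identity theorem.
\end{proof}

Lemmas \ref{unitary} and \ref{cont} prove parts (2) and (3) when $\overline P$ is the Borel subgroup. Thus \eqref{gFE} holds for every principal series $I(\xi)$, as an identity of meromorphic functions of $s$.

\begin{lem}\label{quot}
Let $\tau$ be as in Theorem \ref{main}. Then $\pi_\lambda$ is a quotient of a principal series $I(\xi)$ with
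\[
\gamma(s,\pi_\lambda,\wedge^2\otimes\eta^{-1},\psi)=\prod_{i<j}\gamma(s,\xi_i\xi_j\eta^{-1},\psi).
\]
\end{lem}

\begin{proof}
Over $\BC$, each $\tau_i$ is a principal series. Over a non-archimedean field, each $\tau_i$ is a quotient of the principal series attached to some ordering of its cuspidal support. The sum of these characters is the representation of the Weil group underlying $\varrho_i$ (see \cite{Z80}). The assertion follows because $\gamma$-factors do not depend on the monodromy operator.

Over $\BR$, each $\tau_i$ is induced from characters and from discrete series of $G_2$. Let $\rho_l$ $(l\ge0)$ be the representation of the Weil group induced from the character $z\mapsto(z/\sqrt{z\bar z})^l$ of $\BC^\times$. Up to a twist, a discrete series has parameter $\rho_l$ with $l\ge1$. It is then a quotient of a principal series with parameter $\rho_l^\flat:=|\cdot|^{l/2}\oplus\sgn^{l+1}|\cdot|^{-l/2}$. We have $\wedge^2\rho_l=\wedge^2\rho_l^\flat$, so only the tensor products remain to be compared. As the determinants agree, we may take $\psi(x)=e^{2\pi\mathrm ix}$. Then
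\[
\gamma(s,\rho_l,\psi)=\mathrm i^{\,l+1}\,\frac{\Gamma_\BC(1-s+l/2)}{\Gamma_\BC(s+l/2)},\qquad\Gamma_\BC(s):=2(2\pi)^{-s}\Gamma(s).
\]
By the duplication and recurrence formulas for $\Gamma$, the representations $\rho_l\otimes\chi$ and $\rho_l^\flat\otimes\chi$ have the same $\gamma$-factor for every character $\chi$. For $l\ge l'$, the displayed formula shows that $\rho_l\otimes\rho_{l'}=\rho_{l+l'}\oplus\rho_{l-l'}$ has the same $\gamma$-factor as $\rho_l\otimes\rho_{l'}^\flat$, and hence as $\rho_l^\flat\otimes\rho_{l'}^\flat$.
\end{proof}

In Lemma \ref{quot} we have $\CW(\pi_\lambda,\psi_m)=\CW(I(\xi),\psi_m)$, because the Whittaker functionals on $I(\xi)$ form a line. So \eqref{gFE} holds meromorphically for $\pi_\lambda$. For imaginary $\lambda$, the two integrals in \eqref{gFE} converge and are holomorphic on $\Re(s)<1$ and on $\Re(s)>0$ respectively. The hypothesis of Lemma \ref{cont} is therefore satisfied, and parts (2) and (3) follow in general.

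Finally, suppose that $\max_i\Re(\lambda_i)<\min_i\Re(\lambda_i)+\frac12$. After a twist by a power of $|\det|$, all the $|\Re(\lambda_i)|$ are less than $\frac14$, so $\pi_\lambda$ is irreducible \cite{SV80,Z80}. The half-planes
\[
\Re(s)>-2\min\nolimits_i\Re(\lambda_i)\qquad\text{and}\qquad\Re(s)<1-2\max\nolimits_i\Re(\lambda_i)
\]
cover $\BC$. The factor $\oL(s,\pi_\lambda,\wedge^2\otimes\eta^{-1})$ has no pole in the first one, because the $\varrho_i$ are tempered. So Proposition \ref{nonv} gives $\oZ^\circ(s_0,\lambda,\cdot,\cdot)\ne0$ for $s_0$ in the first half-plane. For $s_0$ in the second, the same argument applies to the left side of \eqref{FE}. This proves part (4), and with it Theorem \ref{main}. \qed

\end{document}
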